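\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pee}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\vel}{\mathsf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Concentration inequalities and sharp relaxation rates\\ for the asymmetric exclusion process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
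We study how the semigroup of the asymmetric exclusion process concentrates Lipschitz functions under a Bernoulli measure. We prove Gaussian bounds on the scale $t^{-d/4}$ in every dimension, and on the scale $t^{-1/3}$ in dimension one. It follows that the variance decays like $t^{-2/3}$ for $d=1$ and like $t^{-d/2}$ for $d\ge3$, as predicted by Chazottes, Collet and Redig. For $d=2$ and a drift along an axis, we use Moulard's central limit theorem for the second class particle to show that it decays like $t^{-1}(\log t)^{-1/3}$. All three rates come with matching lower bounds.
\end{abstract}

\section{Introduction}

The methods for finding the relaxation rate of a conservative particle system in infinite volume have mostly been developed for reversible dynamics. Generalized Nash inequalities give the decay $t^{-d/2}$ of the variance for the symmetric exclusion process \cite{BZ}. Spectral gap estimates combined with a spatial cutoff give exact asymptotics for symmetric zero-range processes \cite{JLQY}. Such asymptotics have recently been obtained for reversible non-gradient exclusion processes as well \cite{GY}.

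Chazottes, Collet and Redig \cite{CCR} approached the question through concentration. Let $\delta f$ be the vector of variations of $f$, and let $\psi_t(x)$ be the worst-case probability that a discrepancy at the origin produces one at $x$ at time $t$. Their Theorem 3.1 states that a Gaussian bound for the initial measure $\mu$ implies
\begin{equation}\label{ccr}
\mu\big(e^{S_tf-\mu(S_tf)}\big)\le \exp\big(c\|\psi_t\|_{\alpha'}^2\|\delta f\|_\alpha^2\big),\qquad \tfrac1\alpha+\tfrac1{\alpha'}=\tfrac32 .
\end{equation}
This is sharp for the symmetric exclusion process. It gives no decay for the asymmetric simple exclusion process (ASEP), where a shock can trap a discrepancy. For ASEP they bounded the variance by an averaged coupling quantity $\|\Psi_t\|_2^2$, whose decay they left open. A heuristic argument led them to predict
\begin{equation}\label{conj}
\var_{\nu_\rho}(S_tf)\le C\|\delta f\|_1^2\times
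\begin{cases} t^{-2/3}& \text{for } d=1,\\ t^{-d/2}&\text{for } d\ge3.\end{cases}
\end{equation}

The spreading of the second class particle is now well understood: see \cite{BS10,BS09} for $d=1$, \cite{Y04,Mo} for $d=2$, and \cite{CLO,LOV} for $d\ge3$. These results yield lower bounds on the variance. An upper bound must also control the nonlinear part of $S_tf$, and must exclude concentration of the second class particle on a small set. We know of no earlier proof of either case of \eqref{conj}.

In this paper we prove \eqref{conj}, in the stronger form \eqref{ccr}. The main idea is to work with all densities at once. If $f$ is increasing, then $S_tf$ is increasing, and its mean at density $\rho$ is a Lipschitz function of $\rho$ that does not depend on $t$. An increasing function with this property cannot react strongly to fluctuations of the particle numbers in large cubes. The dynamics dissipates the remaining fluctuations. Our results are the following.
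\begin{enumerate}
\item For every irreducible finite-range exclusion process and every Bernoulli measure, \eqref{ccr} holds with $\|\psi_t\|_{\alpha'}^2$ replaced by its diffusive value $(1+t)^{-d(1/\alpha-1/2)}$ (Theorem \ref{diffthm}).
\item For ASEP on $\Z$, we bound the probability of a discrepancy between an arbitrary initial configuration and the stationary process (Theorem \ref{onethm}). This gives Gaussian concentration on the scale $t^{-1/3}$, also for non-stationary initial measures.
\item The variance has exact order $t^{-2/3}$ for $d=1$, order $t^{-1}(\log t)^{-1/3}$ for $d=2$, and order $t^{-d/2}$ for $d\ge3$ (Theorem \ref{varthm}).
\item The largest atom of the law of the second class particle has the same order. On $\Z$, two independent Bernoulli configurations run in the basic coupling have a density of discrepancies of order $t^{-1/3}$ (Corollary \ref{lastcor}).
\end{enumerate}
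For $d=2$, items 3 and 4 assume a drift along an axis and rely on the recent preprint \cite{Mo}. For other drift directions our upper bound is $t^{-1}$, and our Gaussian bound in $d=2$ does not contain the logarithm. Our proofs bypass $\|\Psi_t\|_2$ and do not determine its decay.

\section{Notations, definitions}

\subsection{Configurations and functions}

Let $\Omega=\{0,1\}^{\Z^d}$. We write $\nu_\rho$ for the Bernoulli measure of density $\rho$, and $\chi=\rho(1-\rho)$. The configuration $\eta^{xy}$ is $\eta$ with the values at $x$ and $y$ exchanged, and $\nabla_{xy}f(\eta)=f(\eta^{xy})-f(\eta)$. Let $\partial_xf$ be the value of $f$ with $\eta(x)=1$ minus its value with $\eta(x)=0$. Put $\delta_xf=\sup|\partial_xf|$, and let $\|\delta f\|_\alpha$ be the $\ell^\alpha(\Z^d)$ norm of $(\delta_xf)_x$.

We denote by $\cD$ the space of continuous $f$ with $\|\delta f\|_1<\infty$. For $f\in\cD$, the function $\phi_f(r)=\nu_r(f)$ satisfies
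\[
\phi_f'(r)=\sum_x\nu_r(\partial_xf),\qquad |\phi_f'|\le\|\delta f\|_1 .
\]
If $f^\sharp(\eta)=\sum_x\delta_xf\,\eta(x)$, then $f^\sharp$ and $f^\sharp\pm f$ are increasing.

Norms and scalar products without an index are those of $L^2(\nu_\rho)$. The operator $A_\Lambda$ is the conditional expectation under $\nu_\rho$ given the spins in $\Lambda\subset\Z^d$. The constants $C,c>0$ change from line to line. They may depend on the jump kernel and, except in Section \ref{secdiff}, on $\rho$.

\subsection{Dynamics and semigroups}

Let $p$ be a finitely supported probability on $\Z^d$ whose support generates $\Z^d$. The exclusion process has generator
\[
Lf(\eta)=\sum_{x,y}p(y-x)\,\eta(x)(1-\eta(y))\,\nabla_{xy}f(\eta)
\]
and semigroup $S_t$. We call it ASEP when $p$ is nearest-neighbor with non-zero mean. The semigroup preserves $\cD$, preserves increasing functions, and leaves every $\nu_\rho$ invariant \cite{Li}. Write
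\[
\cE_\rho(u)=\sum_x\sum_{i=1}^d\nu_\rho\big((\nabla_{x,x+e_i}u)^2\big).
\]
A nearest-neighbor exchange is a product of boundedly many exchanges allowed by $p$. Hence there is $\kappa>0$ such that, for $u\in\cD$,
\begin{equation}\label{diss}
-\nu_\rho(uLu)=\frac14\sum_{x,y}p(y-x)\,\nu_\rho\big((\nabla_{xy}u)^2\big)\ge\kappa\,\cE_\rho(u).
\end{equation}

\subsection{Coupling}\label{seccoup}

In the basic coupling, all copies of the process use the same Poisson clocks, and the order between configurations is preserved. Let $X_t$ be the position of a second class particle started at $0$ in the environment $\nu_\rho$. Then
\begin{equation}\label{second}
\cov_{\nu_\rho}(\eta_0(0),\eta_t(x))=\chi\,\pee(X_t=x),\qquad
|\nu_\rho(\partial_xS_tf)|\le\sum_y\delta_yf\;\pee(X_t=y-x).
\end{equation}
Put $\vel=(1-2\rho)\sum_xx\,p(x)$. We use the following results on ASEP with $0<\rho<1$.
\begin{itemize}
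\item[(a)] For $d=1$ and $t\ge1$, we have $\E|X_t-\vel t|\le Ct^{2/3}$, locally uniformly in $\rho$. The stationary current across the segment from $(\frac12,0)$ to $(z+\frac12,t)$ has mean $tH(\rho)-\rho z$ and variance $\chi\E|X_t-z|$. Here $H(r)=\gamma r(1-r)$ and $\gamma=p(1)-p(-1)$. See \cite[Theorems 1.1 and 2.1]{BS09}.
\item[(b)] For $d=2$ and $p(e_2)=p(-e_2)$, let $\Sigma_t=\sqrt t\,\mathrm{diag}((\log t)^{1/3},1)$. Then $\Sigma_t^{-1}(X_t-\vel t)$ converges in law to a non-degenerate centered Gaussian vector \cite[Section 1.2]{Mo}.
\item[(c)] For $d\ge3$, the vector $t^{-1/2}(X_t-\vel t)$ converges in law to a Gaussian vector \cite{CLO,LOV}. We need this only for a lower bound.
\end{itemize}

\subsection{Inequalities}

For a centered random variable $Y$, let $\|Y\|_G$ be the least $s$ such that $\E e^{\la Y}\le e^{\la^2s^2}$ for all $\la\in\R$. This is a norm. Up to absolute constants, it is the least $s$ with $\E e^{Y^2/s^2}\le2$.

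Following \cite{CCR}, we say that $\mu$ satisfies GEMB($c_0$) if $\|f-\mu(f)\|_G^2\le c_0\|\delta f\|_2^2$ for all continuous $f$. Product measures satisfy GEMB($1/8$) \cite{Le}.

Write $\ent_\rho(g)=\nu_\rho(g\log g)-\nu_\rho(g)\log\nu_\rho(g)$. Partition $\Z^d$ into cubes of side $\ell$, and call the numbers of particles in these cubes the \emph{counts}. Given the counts, $\nu_\rho$ is a product of uniform measures that do not depend on $\rho$. Let $\Pi_\ell$ be the corresponding conditional expectation. It maps increasing functions to increasing functions of the counts.

Yau \cite{Y97} proved that nearest-neighbor exchanges in a cube of side $\ell$ satisfy the log-Sobolev inequality with constant $C_0\ell^2$, uniformly in the number of particles. Tensorization gives
\begin{equation}\label{lsi}
\ent_\rho(u^2)\le C_0\ell^2\cE_\rho(u)+\ent_\rho(\Pi_\ell u^2).
\end{equation}

\section{Gaussian concentration without uniform coupling}\label{secdiff}

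\begin{theorem}\label{diffthm}
There is $C$, depending only on $p$, such that for all $\rho\in[0,1]$, $t\ge0$, $\alpha\in[1,2]$ and continuous $f$,
\[
\nu_\rho\big(e^{S_tf-\nu_\rho(f)}\big)\le\exp\Big(C(1+t)^{-d(\frac1\alpha-\frac12)}\|\delta f\|_\alpha^2\Big).
\]
\end{theorem}

The proof follows the hypercontractivity computation of Gross \cite{Gr}. The obstacle is the last term of \eqref{lsi}, which the dynamics does not dissipate. We first show how monotonicity controls it.

\subsection{Increasing functions of the counts}

Fix $\ell\ge1$, and put $N=\ell^d$ and $\sigma=\sqrt{2/N}$.

\begin{lemma}\label{shift}
Let $g$ be a bounded, positive, increasing function of the counts. Suppose that, for some $\rho\in(0,1)$ and $\la>0$,
\[
\nu_r(g)\le e^{\la(r-\rho)}\nu_\rho(g)\qquad\text{for all } r\in[\rho,1].
\]
Then $\ent_\rho(g)\le8(\la\sigma+\la^2\sigma^2)\,\nu_\rho(g)$.
\end{lemma}

\begin{proof}
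Let $Z$ be a standard Gaussian variable with distribution function $\Phi$. For $1\le k\le N$, the map $r\mapsto\pee(\mathrm{Bin}(N,r)\ge k)$ is the distribution function of a density proportional to $r^{k-1}(1-r)^{N-k}$. Let $T_k:\R\to(0,1)$ be the increasing map that sends the law of $Z$ to this law. Then $T_1\le\dots\le T_N$.

The logarithm of this density has second derivative at most $-(N-1)$. By Caffarelli's contraction theorem \cite{Ca}, $T_k$ is $(N-1)^{-1/2}$-Lipschitz when $N\ge2$. When $N=1$ we have $T_1=\Phi$. In both cases $T_k$ is $\sigma$-Lipschitz.

Attach independent standard Gaussians $Z_B$ to the cubes $B$. The numbers $\#\{k:T_k(Z_B)\le r\}$ have the law of the counts under $\nu_r$. If each $Z_B$ is changed by at most $s$, and $\rho$ is replaced by $r=\min(1,\rho+\sigma s)$, none of these numbers decreases. The Gaussian isoperimetric inequality \cite{Bo} therefore gives, for every increasing event $U$ of the counts,
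\[
\nu_r(U)\ge\Phi\big(\Phi^{-1}(\nu_\rho(U))+s\big).
\]

Normalize $\nu_\rho(g)=1$ and put $b=\la\sigma$. Let $h$ be nondecreasing and right-continuous, and such that $h(Z)$ has the law of $g$ under $\nu_\rho$. Apply the last inequality to the level sets of $g$ and integrate. This gives $\E h(Z+s)\le e^{bs}$ for all $s\ge0$.

Fix $z\in\R$ and put $s=1+z_+$. For $a\le z$ we have $\Phi(a-s)\le\Phi(a)/2$. For $a\le 0$ this follows from the log-concavity of $\Phi$, and for $a>0$ it follows from $\Phi(-1)<1/4$. Hence
\[
h(z)-1\le\int_{a\le z}\Phi(a)\,dh(a)\le2\int\big(\Phi(a)-\Phi(a-s)\big)\,dh(a)=2\big(\E h(Z+s)-1\big).
\]
It follows that $h(z)\le2e^{bs}-1\le e^{2b(1+z_+)}$. By Jensen's inequality and Gaussian concentration for $Z_+$,
\[
\ent_\rho(g)\le\log\nu_\rho(g^2)\le\log\E e^{4b(1+Z_+)}\le8b+8b^2.\qedhere
\]
\end{proof}

\subsection{Time-dependent exponential moments}

Let $f$ be increasing and continuous with $\|\delta f\|_1\le1$. Put $F_t=S_tf$ and $\phi=\phi_f$. For $\la>0$, define
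\[
m_t(\la)=\max_{\pm}\ \max_{0\le r\le1}\ \frac1\la\log\nu_r\big(e^{\pm\la(F_t-\phi(r))}\big).
\]
We have $0\le m_t(\la)\le1$. By Jensen's inequality, $m_t(\la)$ is nonincreasing in $t$ and nondecreasing in $\la$. Put $C_1=C_0/(2\kappa)$.

\begin{lemma}\label{gross}
If $0<\la_1<\la_2$ and $t_2-t_1\ge C_1\ell^2\log(\la_2/\la_1)$, then
\[
m_{t_2}(\la_2)\le m_{t_1}(\la_1)+8\sigma\log(\la_2/\la_1)+8\sigma^2\la_2 .
\]
\end{lemma}

\begin{proof}
It suffices to treat the sign $+$. The other sign follows by exchanging particles and holes, which replaces $p$ by $p(-\,\cdot)$. Put
\[
\la=\la(t)=\la_1e^{(t-t_1)/(C_1\ell^2)},\qquad u=e^{\la F_t/2},\qquad \psi(t,r)=\frac1\la\log\nu_r(u^2)-\phi(r).
\]
We have $\la u^2LF_t=2u^2L\log u\le2uLu$. With $g=\Pi_\ell u^2$, the inequalities \eqref{diss} and \eqref{lsi} give
\[
\la\,\nu_r(u^2)\,\partial_t\psi(t,r)\le\frac{\la'}{\la}\ent_r(u^2)-2\kappa\,\cE_r(u)\le\frac{\la'}\la\ent_r(g).
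\]
The function $g$ is increasing, and $\nu_r(g)=\nu_r(u^2)$ for every $r$. Suppose that $\rho$ maximizes $\psi(t,\cdot)$. Then, for $r\ge\rho$,
\[
\nu_r(g)\le e^{\la(\phi(r)-\phi(\rho))}\nu_\rho(g)\le e^{\la(r-\rho)}\nu_\rho(g).
\]
Lemma \ref{shift} yields $\partial_t\psi(t,\rho)\le8(\sigma\la'/\la+\sigma^2\la')$. This also holds if $\rho\in\{0,1\}$, since the entropy then vanishes.

Both $\psi$ and $\partial_t\psi$ are jointly continuous. Thus $\max_r\psi(t,r)$ is locally Lipschitz in $t$, and its right derivative is the largest value of $\partial_t\psi$ at a maximizer. We conclude by integrating until $\la(t)=\la_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{diffthm}]
For $0<\theta\le1$ we have $e^{\theta y}\le1+\theta y+\theta^2e^{|y|}$. Since $F_t-\phi(r)$ is centered under $\nu_r$, and $2e<6$,
\begin{equation}\label{down}
m_t(\la)\le1/\la\quad\Longrightarrow\quad m_t(\theta\la)\le6\theta/\la .
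\end{equation}

\emph{Step 1.} We claim that, for $\eps$ small enough and $\la_T=\eps T^{d/4}$, we have $m_T(\la_T)\le1/\la_T$ for all $T>0$. Put $\theta=2^{-d/4}/12$, $R=2^{d/4}/\theta$ and $T_0=2C_1\log R$. For $T\le T_0$ the claim follows from $m\le1$, if $\eps T_0^{d/4}\le1$.

Let $T>T_0$, and suppose that the claim holds at $T/2$. By \eqref{down}, we have $m_{T/2}(\theta\la_{T/2})\le1/(2\la_T)$. Apply Lemma \ref{gross} between the times $T/2$ and $T$, with $\ell=\lfloor\sqrt{T/T_0}\rfloor$. Since $\sigma\la_T\le C\eps$, we obtain
\[
m_T(\la_T)\le\big(\tfrac12+C\eps+C\eps^2\big)/\la_T .
\]
For small $\eps$ this proves the claim by induction.

\emph{Step 2.} We show that $m_{2T}(\la)\le C\la T^{-d/2}$ for all $\la>0$ and all large $T$. For $\la\le\la_T$ this follows from Step 1 and \eqref{down}. For $\la\ge T^{d/2}$ it follows from $m\le1$.

In the remaining range, let $J$ be the least integer with $2^J\la_T\ge\la$. For $j=1,\dots,J$, use Lemma \ref{gross} to pass from $2^{j-1}\la_T$ to $2^j\la_T$, with cubes of side
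\[
\ell_j=\big\lfloor(cT\,2^{-(J-j)/d})^{1/2}\big\rfloor .
\]
If $c$ is small, these steps take total time at most $T$. Since $2^J\le CT^{d/4}$, all the $\ell_j$ are positive when $T$ is large. The corresponding values of $\sigma^2$ are at most $CT^{-d/2}2^{(J-j)/2}$. Therefore
\[
m_{2T}(\la)\le\frac1{\la_T}+C\sum_{j=1}^J\Big(T^{-d/4}2^{(J-j)/4}+T^{-d/2}2^{(J-j)/2}\,2^j\la_T\Big)\le C\la T^{-d/2}.
\]
For bounded times, Hoeffding's lemma gives $m_t(\la)\le\la/8$. Writing a general $f\in\cD$ as $(f^\sharp+f)-f^\sharp$, we obtain
\begin{equation}\label{endpoint}
\|S_tf-\nu_\rho(f)\|_G\le C\eps_t\|\delta f\|_1,\qquad\eps_t=(1+t)^{-d/4}.
\end{equation}

\emph{Step 3.} Let $\|\delta f\|_\alpha=1$, and put $\Lambda=\{x:\delta_xf>a\}$ with $a=\eps_t^{2/\alpha}$. Then $\|\delta A_\Lambda f\|_1\le a^{1-\alpha}$. The bound GEMB($1/8$), applied conditionally on the spins in $\Lambda$, gives $\|f-A_\Lambda f\|_G\le a^{1-\alpha/2}$. By Jensen's inequality and stationarity, $S_t$ contracts $\|\cdot\|_G$. Hence
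\[
\|S_tf-\nu_\rho(f)\|_G\le C\eps_ta^{1-\alpha}+a^{1-\alpha/2}\le C\eps_t^{2/\alpha-1}.\qedhere
\]
\end{proof}

\begin{remark}
In particular, $\|S_tf-\nu_\rho(f)\|_{L^k(\nu_\rho)}\le C\sqrt k\,(1+t)^{-d/4}\|\delta f\|_1$ for all $k\ge1$. The proof used only monotonicity, the invariance of all Bernoulli measures, and the lower bound in \eqref{diss}.
\end{remark}

\begin{remark}
The initial measure cannot be an arbitrary measure satisfying GEMB. For the totally asymmetric process on $\Z$, leave the negative sites empty, fill the positive ones, and put a fair bit at $0$. This is a product measure, and nothing moves.
\end{remark}

\section{Coupling and concentration in dimension one}\label{secone}

In this section we consider ASEP on $\Z$ with $0<\rho<1$. By reflection we may assume $\gamma>0$. We measure the irregularity of a configuration around $j\in\Z$ by
\[
M_t(\eta,j)=\sup_{k\in\Z}\ \frac{1}{|k-j|+t^{2/3}}\ \Big|\sum_{j\wedge k<x\le j\vee k}(\eta(x)-\rho)\Big| .
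\]

\begin{theorem}\label{onethm}
Let $\eta_t$ start from a deterministic configuration $\eta$, let $\zeta_t$ start from $\nu_\rho$, and run them in the basic coupling. Then, for all $t\ge1$ and $z\in\Z$,
\[
\pee\big(\eta_t(z)\ne\zeta_t(z)\big)\le C\big(t^{-1/3}+M_t(\eta,z-\lfloor\vel t\rfloor)\big).
\]
\end{theorem}

\begin{corollary}\label{onecor}
Suppose that $\mu$ satisfies GEMB($c_0$) and that $\mu(\eta(x))=\rho$ for all $x$. There is $C$, depending also on $c_0$, such that for $f\in\cD$, $t\ge1$ and $a\ge0$,
\[
\mu\big(|S_tf-\nu_\rho(f)|\ge a\big)\le2\exp\Big(-\frac{a^2t^{2/3}}{C\|\delta f\|_1^2}\Big).
\]
Moreover, for $t\ge 0$, $\alpha\in[1,2]$ and continuous $f$,
\[
\nu_\rho\big(e^{S_tf-\nu_\rho(f)}\big)\le\exp\Big(C(1+t)^{-\frac43(\frac1\alpha-\frac12)}\|\delta f\|_\alpha^2\Big).
\]
\end{corollary}

\begin{proof}
By Theorem \ref{onethm},
\begin{equation}\label{quenched}
|S_tf(\eta)-\nu_\rho(f)|\le C\sum_z\delta_zf\,\big(t^{-1/3}+M_t(\eta,z-\lfloor\vel t\rfloor)\big).
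\end{equation}
Let $Y_n$ be the largest absolute value of the sums in the definition of $M_t(\eta,j)$ over $|k-j|\le n$. These sums have sub-Gaussian increments under $\mu$, so Dudley's chaining bound gives $\mu(Y_n)\le C\sqrt n$. Applying GEMB to $Y_n$ then gives $\mu(Y_n>a\sqrt n)\le Ce^{-ca^2}$.

Summing over $n=2^i\lceil t^{2/3}\rceil$, $i\ge0$, we find $\mu(M_t(\cdot,j)>at^{-1/3})\le Ce^{-ca^2}$, uniformly in $j$. By \eqref{quenched} and convexity,
\[
\mu\Big(\exp\frac{t^{2/3}(S_tf-\nu_\rho(f))^2}{C\|\delta f\|_1^2}\Big)\le2 .
\]
This gives the first claim. For $\mu=\nu_\rho$ it gives \eqref{endpoint} with $\eps_t=(1+t)^{-1/3}$, and Step 3 of the preceding proof gives the second claim.
\end{proof}

To prove the theorem, we compare $\eta_t$ with stationary processes of slightly higher density. Such comparisons are familiar in last passage percolation \cite{CP,BBS}. Here they fail with a probability that is much larger than $t^{-1/3}$. We recover the missing factor by describing the failure through an event that does not involve $\eta$, and averaging over its translates.

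\subsection{Height functions}

A height function of $\xi\in\Omega$ is a real function $h$ on $\Z$ with $h(x-1)-h(x)=\xi(x)$. It is unique up to an additive constant. A clock for the jump $x\to x+1$ replaces $h(x)$ by $\min(h(x-1),h(x+1)+1)$. A clock for the reverse jump replaces it by $\max(h(x-1)-1,h(x+1))$. Thus the basic coupling preserves inequalities of the form $h\le h'+\text{const}$, and $h_t(z)-h_0(0)$ is the current in (a).

To \emph{cut} $\xi$ at $y_*$ is to form two configurations: $\xi^-$ is $\xi$ emptied on $(y_*,\infty)$, and $\xi^+$ is $\xi$ filled on $(-\infty,y_*]$. We normalize their height functions by $h^\pm_0(y_*)=h_0(y_*)$. The following lemma is proved in the appendix.

\begin{lemma}\label{cut}
Run $\xi,\xi^-,\xi^+$ in the basic coupling, and let $m>0$. Outside an event of probability at most $Ce^{-cm}$, uniformly in $\xi$, $y_*$ and $t$, the following hold for all $z$.
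\begin{itemize}
\item[(i)] If $h_t^+(z)-h_t(z)>m$, then $h_t^-(z)=h_t(z)$ and $\xi^-_t(z)=\xi_t(z)$.
\item[(ii)] If $h_t^-(z)-h_t(z)>m$, then $\xi^+_t(z)=\xi_t(z)$.
\end{itemize}
\end{lemma}

\subsection{Comparison with a higher density}

By translation invariance, take $z=\lfloor\vel t\rfloor$, and write $M=M_t(\eta,0)$. Let $\zeta^r_0(x)=\mathbf 1\{U_x\le r\}$, where the $U_x$ are independent and uniform on $[0,1]$. All processes use the same clocks. We will fix a small $\eps>0$ and then a large $K$. Consider $b$ such that
\begin{equation}\label{range}
K(t^{-1/3}+M)\le b\le(1-\rho)/6,
\end{equation}
and put $w=\gamma bt$.

Let $G_\eps(b,x)$ be the event that, for each $k=1,2,3$ and $r=\rho+kb$, the process $\zeta^r$ has a height function $h^k$ satisfying
\[
|h_0^k(y)+ry|+|h^k_t(z+y)-tH(r)+r(z+y)|\le\eps b\,(|y-x|+w)\qquad\text{for all }y\in\Z .
\]
Since the additive constant of $h^k$ is free, $G_\eps(b,x)$ is the translate by $x$ of $G_\eps(b,0)$. Moreover,
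\begin{equation}\label{good}
G_\eps(b,0)\subset G_{2\eps}(b,x)\ \text{ for }|x|\le w,\qquad\pee\big(G_\eps(b,0)^c\big)\le\frac C{b^3t}.
\end{equation}
The inclusion follows from the triangle inequality. For the probability bound, take $h_0^k(0)=0$. By (a), the variable $h^k_t(z)$ has mean $tH(r)-rz$ and variance at most $C(t^{2/3}+bt)\le Cw$. The processes $h_0^k(y)+ry$ and $h^k_t(z+y)-h_t^k(z)+ry$ are centered two-sided random walks. Chebyshev's inequality, and Kolmogorov's inequality on the ranges $|y|\le2^iw$, give the bound $C/(b^2w)$.

\begin{lemma}\label{order}
If $\eps$ is small and $K$ is large, then under \eqref{range},
\[
\pee\big(\eta_t(z)>\zeta_t^{\rho+3b}(z),\ G_{2\eps}(b,0)\big)\le Ce^{-cb^2t}.
\]
\end{lemma}

\begin{proof}
Let $h^0$ be the height function of $\eta_t$ with $h^0_0(0)=0$. For any height function $h$, put
\[
\hat h(y)=\frac{h_0(y)+\rho y}{bw},\qquad\hat h_*=\frac{h_t(z)-tH(\rho)+\rho z}{bw}.
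\]
A lower bound on $\hat h-\hat h'$ that holds at every $y$ also holds for $\hat h_*-\hat h'_*$. Take $K\ge1/(\gamma\eps)$, so that $w\ge t^{2/3}/\eps$. Note that $H(\rho+kb)-H(\rho)=kb\vel-\gamma k^2b^2$. On $G_{2\eps}(b,0)$ we therefore have, with absolute implied constants,
\[
\hat h^k(y)=-k\frac yw+O(\eps)\Big(1+\frac{|y|}w\Big)\quad(0\le k\le3),\qquad\hat h^k_*=-k^2+O(\eps)\quad(1\le k\le3).
\]

Cut all the initial configurations at $y_*=\lfloor4w\rfloor$. For $j=0,1$ and $y\ge y_*$, we have $\hat h^{j,+}-\hat h^2\ge4(2-j)-O(\eps)$. For $y\le y_*$ this difference is nonincreasing in $y$, so the bound holds everywhere.

Likewise, the differences $\hat h^{3,-}-\hat h^2$ and $\hat h^{1,-}-\hat h^0$ are at least $-4-O(\eps)$ for $y\le y_*$, and they are nondecreasing for $y\ge y_*$. Consequently, up to errors $O(\eps)$,
\begin{equation}\label{four}
\hat h_*^{1,+}\ge0,\qquad\hat h_*^{0,+}\ge4,\qquad\hat h_*^{3,-}\ge-8,\qquad\hat h^0_*\le\hat h_*^{1,-}+4 .
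\end{equation}

Apply Lemma \ref{cut} with $m=bw/2$ to $\zeta_0^{\rho+b}$, $\eta$ and $\zeta_0^{\rho+3b}$, and discard the three exceptional events. Choose $\eps$ so small that all the accumulated errors are below $1/2$. We use the lemma three times.

First, $\hat h^1_*=-1+O(\eps)$. So (i) and the first bound in \eqref{four} give $\hat h_*^{1,-}=\hat h_*^1$. The last bound then gives $\hat h_*^0\le3+O(\eps)$.

Next, (i) and the second bound give $\eta_t(z)=\eta^-_t(z)$.

Finally, $\hat h_*^3=-9+O(\eps)$. So (ii) and the third bound give $\zeta_t^{\rho+3b}(z)=\zeta_t^{\rho+3b,+}(z)$.

At time zero, $\eta^-\le\mathbf 1_{(-\infty,y_*]}\le\zeta_0^{\rho+3b,+}$. Monotonicity now gives $\eta_t(z)\le\zeta_t^{\rho+3b}(z)$.
\end{proof}

\subsection{Averaging over translations}

\begin{proof}[Proof of Theorem \ref{onethm}]
Put $b_j=2^jK(t^{-1/3}+M)$. We may assume $b_0\le(1-\rho)/6$, since otherwise the assertion is trivial. Let $J$ be the last index with $b_J\le(1-\rho)/6$. For $j<J$, put
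\[
Y_j(x)=\zeta_t^{\rho+3b_{j+1}}(z+x)-\zeta_t^{\rho+3b_j}(z+x)\in\{0,1\}.
\]
Decompose according to the first $j$ for which $\zeta_t^{\rho+3b_j}(z)=1$. Lemma \ref{order} gives
\begin{equation}\label{decomp}
\pee\big(\eta_t(z)>\zeta^\rho_t(z)\big)\le3b_0+\sum_{j<J}\E\big[Y_j(0);G_{2\eps}(b_j,0)^c\big]+\pee\big(G_{2\eps}(b_J,0)^c\big)+C\sum_{j\le J}e^{-cb_j^2t}.
\end{equation}

Let $\bar Y_j$ be the average of $Y_j(x)$ over $1\le x\le n=\lfloor\gamma b_jt\rfloor$. It is a difference of two averages of independent Bernoulli variables. Hence it has mean $3b_j$ and standard deviation at most $n^{-1/2}$. Translation invariance, \eqref{good} and the Cauchy--Schwarz inequality give
\begin{align*}
\E\big[Y_j(0);G_{2\eps}(b_j,0)^c\big]&=\frac1n\sum_{x=1}^n\E\big[Y_j(x);G_{2\eps}(b_j,x)^c\big]\le\E\big[\bar Y_j;G_\eps(b_j,0)^c\big]\\
&\le\frac{Cb_j}{b_j^3t}+\frac C{(b_jt)^{1/2}(b_j^3t)^{1/2}}\le\frac C{b_j^2t}.
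\end{align*}
Both sums in \eqref{decomp} are thus at most $C/(b_0^2t)\le Ct^{-1/3}$. The remaining probability is at most $C/t$, because $b_J\ge(1-\rho)/12$. So $\pee(\eta_t(z)>\zeta^\rho_t(z))\le Cb_0$.

For the opposite discrepancy, apply the map $\eta\mapsto(1-\eta(-x))_x$. It preserves the dynamics and replaces $(\rho,\vel)$ by $(1-\rho,-\vel)$. Rounding moves the base point of $M_t$ by at most two sites, which changes $t^{-1/3}+M_t$ by a bounded factor.
\end{proof}

\section{Sharp variance bounds}

For $t\ge2$, put
\[
\vol(t)=\begin{cases}t^{2/3}&\text{for }d=1,\\ t(\log t)^{1/3}&\text{for }d=2,\\ t^{d/2}&\text{for }d\ge3.\end{cases}
\]

\begin{theorem}\label{varthm}
Consider ASEP with $0<\rho<1$. If $d=2$, assume $p(e_2)=p(-e_2)$. Then, for all $f\in\cD$ and $t\ge2$,
\[
\var_{\nu_\rho}(S_tf)\le\frac{C\|\delta f\|_1^2}{\vol(t)} .
\]
If $\phi_f'(\rho)\ne0$, then $\liminf_{t\to\infty}\vol(t)\var_{\nu_\rho}(S_tf)>0$.
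\end{theorem}

\begin{proof}[Proof, except for the upper bound in $d=2$]
The upper bound follows from Corollary \ref{onecor} for $d=1$, and from Theorem \ref{diffthm} for $d\ge3$.

For the lower bound, use (a)--(c) to choose boxes $B_t$ centered at $-\vel t$, with $|B_t|\le C_f\vol(t)$, such that for large $t$
\[
\sum_y\delta_yf\;\pee(y-X_t\notin B_t)\le\tfrac12|\phi_f'(\rho)|.
\]
By stationarity, $\sum_x\nu_\rho(\partial_xS_tf)=\phi_f'(\rho)$. By \eqref{second}, the part of this sum over $B_t$ has absolute value at least $|\phi'_f(\rho)|/2$. Projecting $S_tf$ on the variables $\eta(x)-\rho$ gives
\[
\var_{\nu_\rho}(S_tf)\ge\chi\sum_{x\in B_t}\nu_\rho(\partial_xS_tf)^2\ge\frac{\chi\,\phi_f'(\rho)^2}{4|B_t|}.\qedhere
\]
\end{proof}

The next three subsections prove the upper bound for $d=2$. From now on, $F_t=S_t\eta(0)-\rho$ and $\cE=\cE_\rho$. We write
\[
V(t)=\|F_t\|^2,\qquad u_t(x)=\nu_\rho(\partial_xF_t)=\pee(X_t=-x),\qquad W(t)=\sum_xu_t(x)^2 .
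\]
The functions $S_t(f^\sharp\pm f)$ are increasing. By the Harris inequality their covariance is nonnegative, so
\[
\var_{\nu_\rho}(S_tf)\le\var_{\nu_\rho}(S_tf^\sharp)\le\|\delta f\|_1^2V(t).
\]
It therefore suffices to bound $V$. By \eqref{diss}, we have $V'(t)\le-2\kappa\cE(F_t)$. We will show that $V$ is controlled by $W$ at suitable times, and that the high frequencies contribute to $W$ only a small multiple of $V$.

\subsection{Localization across the drift}

We begin with two static inequalities. For $x\ne y$, let $F_x$ be $\partial_xF$ averaged over $\eta(y)$, and let $F_y$ be $\partial_yF$ averaged over $\eta(x)$. Then
\begin{equation}\label{grad}
\nabla_{xy}F=(\eta(y)-\eta(x))(F_x-F_y),\qquad\|\nabla_{xy}F\|^2=2\chi\|F_x-F_y\|^2 .
\end{equation}
If $x\in\Lambda$ and $y\notin\Lambda$, then $\partial_xA_\Lambda F=A_\Lambda F_x$. Hence
\begin{equation}\label{move}
\sqrt{2\chi}\,\|\partial_xA_\Lambda F\|\le\|\nabla_{xy}F\|+\sqrt{2\chi}\,\|A_\Lambda\partial_yF\| .
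\end{equation}
The functions $(\eta(y)-\rho)A_\Lambda\partial_yF$, $y\notin\Lambda$, are projections of $F$ on mutually orthogonal subspaces. So, for $\Gamma$ disjoint from $\Lambda$,
\begin{equation}\label{bessel}
\chi\sum_{y\in\Gamma}\|A_\Lambda\partial_yF\|^2\le\|A_{\Lambda\cup\Gamma}F-A_\Lambda F\|^2 .
\end{equation}

Write $A_k=A_{\{x:\,x_2\le k\}}$ and $\Delta_k=A_k-A_{k-1}$. For $n\ge1$, define
\[
E_n(t)=\sum_{k\in\Z}e^{k/n}\|\Delta_kF_t\|^2 .
\]
Note that $E_n(0)=\chi$ and $\sum_k\|\Delta_kF_t\|^2=V(t)$. The next lemma adapts the cutoff estimate of \cite{JLQY} to half-planes.

\begin{lemma}\label{local}
For $n\ge1$ and $s\le t$, we have $E_n(t)\le e^{C(t-s)/n^2}E_n(s)$.
\end{lemma}

\begin{proof}
Let $\beta_k=e^{\min(k,N)/n}$, and put
\[
\Theta=\sum_k\beta_k\Delta_k=\beta_NI-\sum_k(\beta_{k+1}-\beta_k)A_k .
\]
Write $F=F_t$. The derivative of $\langle F,\Theta F\rangle$ is $2\langle\Theta F,LF\rangle$. The horizontal dynamics preserves $\nu_\rho$ on each row, so its generator commutes with every $A_k$ and contributes a nonpositive term.

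Consider a vertical edge $xy$ with $x_2=j$ and $y_2=j+1$. Its contribution is $-p(e_2)\langle\nabla_{xy}\Theta F,\nabla_{xy}F\rangle$. The operator $\Theta'=\Theta+(\beta_{j+1}-\beta_j)A_j$ commutes with $\nabla_{xy}$. It is at least $\beta_{j+1}$ on the kernel of $A_{j-1}$, and this kernel contains $\nabla_{xy}F$. Also, $\|\nabla_{xy}A_jF\|=\sqrt{2\chi}\|\partial_xA_jF\|$. Therefore \eqref{move} gives
\begin{align*}
\langle\nabla_{xy}\Theta F,\nabla_{xy}F\rangle&\ge\beta_j\|\nabla_{xy}F\|^2-(\beta_{j+1}-\beta_j)\sqrt{2\chi}\,\|A_j\partial_yF\|\,\|\nabla_{xy}F\|\\
&\ge-2\chi\,n^{-2}\beta_{j+1}\|A_j\partial_yF\|^2 .
\end{align*}
In the last step we used $\beta_{j+1}-\beta_j\le2\beta_j/n$. Sum over the edges and apply \eqref{bessel} to each row. The derivative of $\langle F,\Theta F\rangle$ is then at most $Cn^{-2}\langle F,\Theta F\rangle$. Integrate, and let $N\to\infty$.
\end{proof}

Call $T$ a \emph{record time} if $V(T)\vol(T)\ge1$ and $V(s)\vol(s)\le V(T)\vol(T)$ for all $s\in[2,T]$. At a record time,
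\begin{equation}\label{record}
V(T)\ge cT^{-2},\qquad V(s)\le C(T/s)^2V(T)\quad\text{for }2\le s\le T.
\end{equation}

\begin{lemma}\label{linear}
For every large record time $T$, we have $\int_{T/2}^TW(s)\,ds\ge cTV(T)$.
\end{lemma}

\begin{proof}
By Lemma \ref{local} and the Cauchy--Schwarz inequality, for $n\ge1$ and $n^2\le s\le4n^2$,
\begin{equation}\label{rec}
E_{2n}(s)\le CE_{2n}(n^2)\le CV(n^2)^{1/2}E_n(n^2)^{1/2}.
\end{equation}
Put $n_i=2^{-i}\sqrt T$, stopping when $n_i\in[2,4)$, and put
\[
y_i=\frac{E_{n_i}(n_i^2)}{(T/n_i^2)^2\,V(T)} .
\]
By Lemma \ref{local} and \eqref{record}, the last $y_i$ is at most $C$. By \eqref{rec} and \eqref{record}, we have $y_i\le Cy_{i+1}^{1/2}$. So all the $y_i$ are bounded by a constant. One more use of \eqref{rec} gives $E_{\sqrt T}(s)\le CV(T)$ for $s\in[T/2,T]$.

Let $\Lambda=\{x:|x_2|\le R\sqrt T\}$ and $G=A_\Lambda F_s$. The last bound and its reflection under $x_2\mapsto-x_2$ give $\|F_s-G\|^2\le Ce^{-R}V(T)$. Fix $R$ so that this is at most $V(T)/2$. Then $\|G\|^2\ge V(T)/2$.

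Apply \eqref{move} to each $x\in\Lambda$, with $y=x+Ne_2$ and $N=2\lfloor R\sqrt T\rfloor+1$. Writing the exchange of $x$ and $y$ as a product of nearest-neighbor exchanges gives $\sum_x\|\nabla_{x,x+Ne_2}F_s\|^2\le4N^2\cE(F_s)$. Together with \eqref{bessel}, this yields
\[
\sum_x\|\partial_xG\|^2\le C\big(V(s)+T\cE(F_s)\big).
\]
We have $V(s)\le CV(T)$ and $\int_{T/2}^T\cE(F_s)\,ds\le CV(T/2)\le CV(T)$. Hence, for at least half of the times $s\in[T/2,T]$,
\begin{equation}\label{degree}
\sum_x\|\partial_xG\|^2\le CV(T).
\end{equation}

We finish with the argument of Falik and Samorodnitsky \cite{FS}. Enumerate the sites as $x^1,x^2,\dots$, and let $D_i$ be the martingale differences of $G$. Since $G$ is increasing,
\[
\nu_\rho(|D_i|)=2\chi\,\nu_\rho(\partial_{x^i}G)\le u_s(x^i).
\]
Jensen's inequality and the log-Sobolev inequality for $\nu_\rho$ with respect to spin flips \cite{Le} give
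\[
\|D_i\|^2\log\frac{\|D_i\|^2}{\nu_\rho(|D_i|)^2}\le\ent_\rho(D_i^2)\le C\sum_x\|\partial_xD_i\|^2 .
\]
Now $\sum_i\|\partial_xD_i\|^2=\|\partial_xG\|^2$. Summing over $i$ with the log-sum inequality, we get
\[
\|G\|^2\log\frac{\|G\|^2}{W(s)}\le C\sum_x\|\partial_xG\|^2 .
\]
Thus $W(s)\ge cV(T)$ whenever \eqref{degree} holds.
\end{proof}

\subsection{High frequencies}

For $q\in(-\pi,\pi]^2$, put $\hat u_t(q)=\E e^{iq\cdot X_t}$. Let $dq$ be the normalized Lebesgue measure, so that $W(t)=\int|\hat u_t|^2dq$. The next lemma is a smoothing estimate in the sense of Kato \cite{Ka}.

\begin{lemma}\label{kato}
Let $B$ be a Borel set of frequencies. Suppose that for each $q\in B$ there is $\tau\in(0,T]$ with $\int_0^\tau|\hat u_s(q)|\,ds\le\eps\tau$. Then, for all $t\ge0$,
\[
\chi\int_0^T\!\!\int_B|\hat u_{t+s}(q)|^2\,dq\,ds\le4\eps TV(t).
\]
\end{lemma}

\begin{proof}
Take the stationary process indexed by all real times. For $g\in L^2([0,T]\times\Z^2)$, put
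\[
Y(g)=\int_0^T\sum_xg_s(x)\,(\eta_{-s}(x)-\rho)\,ds .
\]
By \eqref{second} and Parseval's identity, $\E|Y(g)|^2=\chi\int Q_q(\hat g_\cdot(q))\,dq$. Here $Q_q$ is a Hermitian form on $L^2[0,T]$, whose kernel at $(s,s')$ has modulus $|\hat u_{|s-s'|}(q)|$. Since $g$ can be localized in frequency, each $Q_q$ is nonnegative.

Let $q\in B$, and divide $[0,T]$ into at most $2T/\tau$ intervals of length at most $\tau$. On each interval, $Q_q$ has norm at most $2\eps\tau$ by Schur's test. The triangle inequality for $Q_q^{1/2}$ and the Cauchy--Schwarz inequality show that $Q_q$ has norm at most $4\eps T$.

Choose $\hat g_s=\mathbf 1_B\,\hat u_{t+s}$. The Markov property gives $\E[F_t(\eta_0)(\eta_{-s}(x)-\rho)]=\chi u_{t+s}(x)$. Hence
\[
\chi\|g\|_2^2=\big|\E[F_t(\eta_0)Y(g)]\big|\le V(t)^{1/2}(4\chi\eps T)^{1/2}\|g\|_2 .\qedhere
\]
\end{proof}

\subsection{The upper bound in dimension two}

\begin{proof}[End of the proof of Theorem \ref{varthm}]
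Suppose that $V(t)\vol(t)$ is unbounded. Then there are record times $T\to\infty$ with $V(T)\vol(T)\to\infty$.

Fix $K\ge1$. For each $\theta\in(0,1]$, we have $\Sigma_{\theta\tau}\Sigma_\tau^{-1}\to\sqrt\theta\,I$ as $\tau\to\infty$. Characteristic functions converge locally uniformly, so (b) gives
\[
\limsup_{\tau\to\infty}\ \sup_{|\Sigma_\tau q|=K}|\hat u_{\theta\tau}(q)|\le e^{-c\theta K^2}.
\]
Integrate over $\theta$. We obtain $\tau_0=\tau_0(K)\ge2$ such that
\[
\frac1\tau\int_0^\tau|\hat u_s(q)|\,ds\le\frac C{K^2}\qquad\text{whenever }\tau\ge\tau_0\text{ and }|\Sigma_\tau q|=K .
\]
Choose $q_0=q_0(K)>0$ so that $|q|\le q_0$ implies $|\Sigma_{\tau_0}q|\le K$. We split the frequencies into three regions.

The region $|\Sigma_Tq|<K$ has measure at most $CK^2/\vol(T)$, and there we use $|\hat u_s|\le1$.

If $|q|\le q_0$ and $|\Sigma_Tq|\ge K$, then $|\Sigma_\tau q|=K$ for some $\tau\in[\tau_0,T]$. On this region we apply Lemma \ref{kato}, with $\eps=C/K^2$ and $t=T/2$.

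Finally, \eqref{grad} gives $2\chi(u_s(x)-u_s(y))^2\le\|\nabla_{xy}F_s\|^2$. So the region $|q|>q_0$ contributes at most $Cq_0^{-2}\cE(F_s)$ to $W(s)$.

Combining these bounds with Lemma \ref{linear} and \eqref{record}, we obtain
\[
cTV(T)\le\int_{T/2}^TW(s)\,ds\le\frac{CK^2T}{\vol(T)}+\frac{CTV(T)}{K^2}+\frac{CV(T)}{q_0^2},
\]
where $c$ and $C$ do not depend on $K$. Take $K$ large, and then $T$ large. The last two terms are absorbed on the left, and $V(T)\vol(T)\le CK^2$. This is a contradiction.
\end{proof}

\subsection{Correlations and discrepancies}

\begin{corollary}\label{lastcor}
Under the assumptions of Theorem \ref{varthm}, for $f,g\in\cD$ and large $t$,
\[
\big|\cov_{\nu_\rho}(f(\eta_0),g(\eta_t))\big|\le\frac{C\|\delta f\|_1\|\delta g\|_1}{\vol(t)},\qquad\frac c{\vol(t)}\le\sup_x\pee(X_t=x)\le\frac C{\vol(t)} .
\]
If $d=1$ and $\eta_0,\zeta_0$ are independent with law $\nu_\rho$, then in the basic coupling, for large $t$,
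\[
ct^{-1/3}\le\pee\big(\eta_t(0)\ne\zeta_t(0)\big)\le Ct^{-1/3}.
\]
\end{corollary}

\begin{proof}
The adjoint $S_t^*$ is the semigroup of the reflected kernel, and the covariance equals $\cov_{\nu_\rho}(S^*_{t/2}f,S_{t/2}g)$. The first bound follows from Theorem \ref{varthm}. By \eqref{second}, it contains the upper bound on $\pee(X_t=x)$. The lower bound on the supremum follows from (a)--(c).

For $d=1$, the upper bound on discrepancies follows from Theorem \ref{onethm} and $\nu_\rho(M_t(\cdot,j))\le Ct^{-1/3}$. For the lower bound, condition on $\eta_0$ and apply H\"older's inequality:
\[
\pee\big(\eta_t(0)\ne\zeta_t(0)\big)\ge\nu_\rho(|F_t|)\ge\frac{\|F_t\|^3}{\nu_\rho(F_t^4)^{1/2}}\ge ct^{-1/3}.
\]
The last step uses Theorem \ref{varthm} and Corollary \ref{onecor}.
\end{proof}

\begin{remark}
The exponent $1/3$ was predicted for the related model of two-species annihilation with drift \cite{Ja,IKR}. Discrepancies of the symmetric exclusion process are studied in \cite{BCP}.
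\end{remark}

\section{Appendix: proof of Lemma \ref{cut}}

We use the dynamics of labels on second class particles, as in Bal\'azs and Sepp\"al\"ainen \cite{BS10,BS09}. Estimates of the same kind underlie the approximate variational formula for ASEP in \cite{ACH}.

We have $\xi^-_t\le\xi_t\le\xi^+_t$. Say that a site where $\xi_t^-\ne\xi_t^+$ has type $0$ or type $1$, according to the value of $\xi_t$ there. Then $h^+_t(z)-h_t(z)$ is the number of sites of type $0$ in $(z,\infty)$. Similarly, $h^-_t(z)-h_t(z)$ is the number of sites of type $1$ in $(-\infty,z]$.

Label these discrepancies from left to right by an interval of integers, with positive labels for those that start in $(y_*,\infty)$. Let $\omega_t(i)$ be the type of the discrepancy with label $i$. Then $\omega_0(i)=\mathbf 1\{i\ge1\}$.

A clock on an edge between two discrepancies does not affect $(\xi^-,\xi^+)$. We may therefore take these rings from an independent family of clocks. Conditionally on the path of $(\xi^-,\xi^+)$, the types evolve as follows. While the labels $i$ and $i+1$ occupy neighboring sites, their types change from $10$ to $01$ at rate $p(1)$, and from $01$ to $10$ at rate $p(-1)$. No other changes occur.

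If $p(-1)=0$, then $\omega_t=\omega_0$. Otherwise, put $\theta=p(-1)/p(1)<1$. Let $\pi$ be the product measure under which $\omega(i)=1$ has odds $\theta^{-i}$. It is reversible for each edge separately, so it is invariant for the conditional dynamics. Moreover, $\pi(\{\omega_0\})\ge c>0$, uniformly in the interval of labels. Hence the law of $\omega_t$ is at most $c^{-1}\pi$. With $n=\lfloor m/2\rfloor$, we get
\[
\pee\big(\omega_t(i)\ne\omega_0(i)\text{ for some }|i|\ge n\big)\le C\theta^n\le Ce^{-cm}.
\]

Outside this event, all labels of type $0$ are less than $n$, and all labels of type $1$ are greater than $-n$. Suppose that more than $m$ sites of type $0$ lie in $(z,\infty)$. Then one of them has label at most $-n$. So no site of type $1$ lies in $(-\infty,z]$, which proves (i). Suppose instead that more than $m$ sites of type $1$ lie in $(-\infty,z]$. Then one of them has label at least $n$. So $z$ is not of type $0$, which proves (ii).\qed

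\end{document}
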